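\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cl}{Claim}
\newtheorem{Lemma}{Lemma}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\M}{{\sf M}}
\newcommand{\rM}{r_{\sf M}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bn}{\mathbf{n}}

\title{Degree-constrained augmentation for matroid-based $(f,g)$-bounded $(\alpha,\beta)$-limited packings in mixed hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Hoppenot and Szigeti determined when $\gamma$ new edges suffice to give a hypergraph a matroid-based $(f,g)$-bounded $(\alpha,\beta)$-limited packing of rooted hypertrees. We strengthen their theorem in two directions. First, we solve the problem in mixed hypergraphs. Here the number of new edges at each vertex may be bounded from above or prescribed, and the new edges may be replaced by hyperedges of nearly equal sizes. Second, in undirected hypergraphs we allow new hyperedges of arbitrary prescribed sizes, together with lower and upper bounds on their degrees. We then show that the common generalization of these two problems is NP-complete, and that so is the variant in which the new edges must form a simple graph. The characterizations follow from three theorems on covering a supermodular function on subpartitions.
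\end{abstract}

\section{Introduction}

The theory of tree packings goes back to the theorem of Nash-Williams \cite{NW} and Tutte \cite{Tu} on edge-disjoint spanning trees and to its directed counterpart, due to Edmonds \cite{Ed}. In a matroid-based packing the trees need not be spanning. Instead, the possible roots carry a matroid, and the roots of the trees through any vertex must form a basis. When every possible root has to be used, such packings were characterized by Katoh and Tanigawa \cite{KT} in graphs, by Durand de Gevigney, Nguyen and Szigeti \cite{DNS} in digraphs, and by Fortier et al.\ \cite{FKLST} in mixed hypergraphs, see Theorem \ref{complete}.

Less is known when the roots have to be selected, with between $f(v)$ and $g(v)$ of them at each vertex $v$ and between $\alpha$ and $\beta$ in total. Hoppenot and Szigeti \cite{HS} settled this problem and its augmentation version for undirected hypergraphs, see Theorem \ref{source}. H\"orsch, Peyrille and Szigeti \cite{HPS} treated directed hypergraphs, without the bounds $f,g$ and without augmentation. For mixed hypergraphs, Szigeti \cite{Sz} solved the case of regular packings, which corresponds to a uniform matroid. Augmentation for regular packings, under further constraints that we do not consider, is studied in \cite{HS1}.

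Our main result, Theorem \ref{mixed}, solves the augmentation problem for an arbitrary matroid in an arbitrary mixed hypergraph. It also allows the degrees of the new edges to be bounded from above or prescribed, and the new edges may be hyperedges whose sizes differ by at most one. To our knowledge the theorem is new even when nothing is added. It needs a condition that has no counterpart in the undirected case.

For undirected hypergraphs we go further. In Theorem \ref{undirected} every new hyperedge has its own prescribed size, and the degrees have both lower and upper bounds. This gives a common extension of the theorem of Hoppenot and Szigeti and of the Gale--Ryser theorem \cite{Ga,Ry}. One would like a single theorem for mixed hypergraphs and arbitrary sizes, but Theorem \ref{hard} shows that this problem is NP-complete. It also shows that prescribing the degrees becomes NP-complete if the new edges may not be parallel to each other.

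The proofs rest on three covering theorems. Theorem \ref{balanced} is a version, for abstract functions on subpartitions, of the degree-specified augmentation results that Frank and Kir\'aly \cite{FK} and, for uniform hyperedges, Kir\'aly and Makai \cite{KM} obtained by splitting off. Theorem \ref{sizes} deals with arbitrary sizes. The closest earlier result that we know is the description, by B\'erczi and Frank \cite{BF}, of the degree sequences of hypergraphs that can be trimmed to a forest. Theorem \ref{roots} selects the roots. As in \cite{HPS}, their number is controlled by a totally dual integral system on pairs of nested sets.

Section \ref{defs} fixes the terminology. Section \ref{subpart} proves the covering theorems, and Section \ref{packings} contains their applications to packings and the hardness results.

\section{Definitions}\label{defs}

Throughout, $V$ is a finite set with $|V|\ge 2$. For $X\subseteq V$ we write $\overline X=V\setminus X$, and $\chi_X$ is the characteristic vector of $X$. For $m:V\to\ZZ$ we put $m(X)=\sum_{v\in X}m(v)$. If $S$ is a multiset of vertices, then $S_X$ consists of the elements of $S$ located in $X$. Different copies of a vertex are different elements of $S$.

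A \emph{subpartition} $\cP$ of $V$ is a possibly empty set of disjoint non-empty subsets of $V$, and $\cup\cP$ is the union of its members. It is a \emph{partition} if $\cup\cP=V$. A set \emph{crosses} a partition if it meets at least two of its members.

Given subpartitions $\cP_1$ and $\cP_2$, list the members of both. As long as two sets of the list intersect and neither contains the other, replace them by their intersection and their union. This process, called \emph{uncrossing}, ends with a laminar family. Its maximal sets, each taken once, form a partition $\cP_1\sqcup\cP_2$ of $(\cup\cP_1)\cup(\cup\cP_2)$. The remaining sets form a partition $\cP_1\sqcap\cP_2$ of $(\cup\cP_1)\cap(\cup\cP_2)$, which may depend on the order of the steps. No step decreases the number of sets of the list that contain a given set. Hence the following hold.
\begin{itemize}
\item[(U1)] Every member of $\cP_1$, $\cP_2$ or $\cP_1\sqcap\cP_2$ lies in a member of $\cP_1\sqcup\cP_2$.
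\item[(U2)] A non-empty set that lies in two sets of the list at some stage lies in a member of $\cP_1\sqcap\cP_2$.
\end{itemize}
A function $p$ from the subpartitions of $V$ to $\ZZ\cup\{-\infty\}$ is \emph{supermodular} if
\[p(\cP_1)+p(\cP_2)\le p(\cP_1\sqcap\cP_2)+p(\cP_1\sqcup\cP_2)\]
for all $\cP_1,\cP_2$ and every order of uncrossing. In this case $-p$ is \emph{submodular}. A function given only on partitions is extended by the value $-\infty$.

A \emph{mixed hypergraph} $\mathcal F=(V,\cE\cup\cA)$ has a family $\cE$ of \emph{hyperedges}, which are subsets of $V$ of size at least two, and a family $\cA$ of \emph{dyperedges}, which are hyperedges with a distinguished vertex, the \emph{head}. Repetitions are allowed. Hyperedges and dyperedges of size two are \emph{edges} and \emph{arcs}. A hyperedge \emph{enters} $X$ if it meets both $X$ and $\overline X$. A dyperedge enters $X$ if its head is in $X$ and it meets $\overline X$. To enter a subpartition means to enter one of its members. For a family $F$, the number of its elements that enter $\cP$ is denoted by $e_F(\cP)$, and the number that contain $v$ by $\deg_F(v)$. Thus $\deg_F(X)$ is a sum of degrees. We say that $F$ \emph{covers} $p$ if $e_F\ge p$, and then $\cP$ is \emph{tight} if $e_F(\cP)=p(\cP)$.

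A \emph{size sequence} is a sequence $\bn=(n_1,\dots,n_\gamma)$ of integers $n_j\ge2$, where $\gamma\ge 0$. It is \emph{balanced} if any two of its terms differ by at most one. We put
\[\nu=\sum_{j=1}^\gamma n_j\qquad\text{and}\qquad\varphi(i)=\sum_{j=1}^\gamma\min\{n_j,i\}.\]
A family of hyperedges \emph{has sizes} $\bn$ if it can be listed as $Z_1,\dots,Z_\gamma$ with $|Z_j|=n_j$.

Let $\M=(S,\rM)$ be a matroid on a multiset $S$ of vertices. An \emph{$\M$-based packing} in a digraph on $V$ consists of a \emph{root set} $T\subseteq S$ and arc-disjoint arborescences $B_s$ $(s\in T)$, with $B_s$ rooted at $s$, such that $\{s\in T: v\in V(B_s)\}$ is a basis of $\M$ for every $v\in V$. The packing is \emph{complete} if $T=S$, it is \emph{$(f,g)$-bounded} if $f(v)\le|T_v|\le g(v)$ for every $v$, and it is \emph{$(\alpha,\beta)$-limited} if $\alpha\le|T|\le\beta$. A mixed hypergraph has such a \emph{packing of mixed hyperarborescences} if its hyperedges and dyperedges can be replaced by arcs contained in them, the heads of the dyperedges being kept, so that the resulting digraph has such a packing. When $\cA=\emptyset$, this is the same as a \emph{packing of rooted hypertrees} in the sense of \cite{HS}.

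\section{Results on subpartitions}\label{subpart}

After some preliminary inequalities, we cover a supermodular function first by hyperedges of balanced sizes, then by hyperedges of arbitrary sizes, and finally by roots.

\subsection{Submodularity on subpartitions}

If $b$ is a submodular set function, then $\sum_{X\in\cP}b(X)$ is submodular on subpartitions, since no uncrossing step increases the sum. The function $b(\cup\cP)$ is also submodular, and $|\cP|$ is both submodular and supermodular. This gives the following known fact, see \cite{Gao,HS1}.

\begin{Lemma}\label{esub}
For every family $F$ of hyperedges and dyperedges, $e_F$ is submodular on subpartitions.
\end{Lemma}

\begin{proof}
For a dyperedge $Z$, the value $e_Z(\cP)$ is the sum of the in-degrees of the members of $\cP$. For a hyperedge $Z$, we have $e_Z(\cP)=\min\{1,|Z\cap(\cup\cP)|\}-|\{X\in\cP:Z\subseteq X\}|$, and the indicator of $Z\subseteq X$ is supermodular in $X$.
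\end{proof}

Consequently, if $F$ covers a supermodular function and $\cP_1,\cP_2$ are tight, then $\cP_1\sqcap\cP_2$ and $\cP_1\sqcup\cP_2$ are tight and
\begin{equation}\label{modular}
e_Z(\cP_1)+e_Z(\cP_2)=e_Z(\cP_1\sqcap\cP_2)+e_Z(\cP_1\sqcup\cP_2)\qquad\text{for every }Z\in F.
\end{equation}

The next lemma adapts \cite[Lemma 2]{HS} and its proof to subpartitions.

\begin{Lemma}\label{labels}
Let $b$ be a submodular set function on a multiset $S$ of vertices. For $i=1,2$, let $\cP_i$ be a subpartition and $R^i\subseteq S_{\cup\cP_i}$. Then
\[\sum_{X\in\cP_1}b(R^1_X)+\sum_{X\in\cP_2}b(R^2_X)\ge\sum_{X\in\cP_1\sqcap\cP_2}b((R^1\cap R^2)_X)+\sum_{X\in\cP_1\sqcup\cP_2}b((R^1\cup R^2)_X).\]
\end{Lemma}

\begin{proof}
Give each $X\in\cP_i$ the label $R^i_X$. When two sets are uncrossed, give their intersection the intersection of the two labels, and their union the union of the labels. At the end, apply the same operation in turn to each member of $\cP_1\sqcap\cP_2$ and the member of $\cP_1\sqcup\cP_2$ containing it; this changes only labels. The sum of the $b$-values of the labels never increases, the label of a set $X$ always lies in $S_X$, and each element of $S$ stays in the same number of labels. Finally, the label of each member of $\cP_1\sqcap\cP_2$ lies in the label of a member of $\cP_1\sqcup\cP_2$. So the final labels are those on the right hand side.
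\end{proof}

For $\gamma\in\ZZ_+$ and $u:V\to\ZZ_+$, let
\begin{equation}\label{kappa}
\kappa_0(\cP)=\min\big(\{\gamma\}\cup\{u(\overline X):X\in\cP\}\big),\qquad\kappa(\cP)=\min\{\kappa_0(\cP),u(\cup\cP)\}.
\end{equation}
A hyperedge that enters $\cP$ meets $\cup\cP$ and the complement of every member of $\cP$. Hence $e_F\le\kappa$ for every family $F$ of $\gamma$ hyperedges with $\deg_F\le u$.

\begin{Lemma}\label{ksub}
If $u(V)\ge2\gamma$, then $\kappa_0$ and $\kappa$ are submodular on subpartitions.
\end{Lemma}

\begin{proof}
By (U1), $\kappa_0(\cP_1\sqcup\cP_2)\le\kappa_0(\cP_i)$ for $i=1,2$. This gives the inequality for $\kappa_0$ if $\kappa_0(\cP_1)$ or $\kappa_0(\cP_2)$ equals $\gamma$. Otherwise $\kappa_0(\cP_i)=u(\overline{X_i})$ with $X_i\in\cP_i$. If $X_1$ and $X_2$ are disjoint, then $u(\overline{X_1})+u(\overline{X_2})\ge u(V)\ge2\gamma$. If they intersect, then $X_1\cap X_2$ lies in a member of $\cP_1\sqcap\cP_2$ and $X_1\cup X_2$ in a member of $\cP_1\sqcup\cP_2$, and we use the modularity of $u$.

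For $\kappa$, it remains to consider the case $\kappa(\cP_1)=u(\cup\cP_1)$ and $\kappa(\cP_2)=\kappa_0(\cP_2)$. Then $\kappa(\cP_1\sqcap\cP_2)\le\kappa(\cP_1)$ and $\kappa(\cP_1\sqcup\cP_2)\le\kappa(\cP_2)$.
\end{proof}

\subsection{Covering by hyperedges of balanced sizes}

For balanced sizes, the bound $e_F\le\kappa$ is the only obstruction apart from a degree count.

\begin{thm}\label{balanced}
Let $p$ be a supermodular function on the subpartitions of $V$, $\bn$ a balanced size sequence of length $\gamma$, and $u:V\to\ZZ_+$. Some family $F$ of hyperedges with sizes $\bn$ and $\deg_F\le u$ covers $p$ if and only if $p\le\kappa$ and
\begin{equation}\label{room}
\sum_{v\in V}\min\{u(v),\gamma\}\ge\nu.
\end{equation}
\end{thm}

\begin{proof}
The {\bf necessity} follows from $e_F\le\kappa$ and $\deg_F\le\gamma$. For the {\bf sufficiency}, we may replace each $u(v)$ by $\min\{u(v),\gamma\}$, since this does not change $\kappa$. So $u\le\gamma$ and $u(V)\ge\nu\ge2\gamma$. We first cover $p$ by arcs, choosing their heads before their tails.

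\begin{cl}\label{heads}
There exist $x,y:V\to\ZZ_+$ with $x+y=u$ and $x(V)=\gamma$ such that, for every subpartition $\cP$,
\begin{equation}\label{xy}
p(\cP)\le x(\cup\cP)\qquad\text{and}\qquad p(\cP)\le x((\cup\cP)\setminus X)+y(\overline X)\ \text{ for every }X\in\cP.
\end{equation}
\end{cl}

\begin{proof}
By Lemma \ref{ksub}, the set function $h(U)=\gamma+\max\{p(\cP)-\kappa_0(\cP):\cup\cP=U\}$ is supermodular, and $h\le\gamma$. We also have $h(U)\le u(U)$. Indeed, let $\cP$ attain the maximum. If $\kappa_0(\cP)=\gamma$, then $h(U)=p(\cP)\le u(U)$. If $\kappa_0(\cP)=u(\overline X)$ with $X\in\cP$, then $h(U)\le2\gamma-u(\overline X)\le u(X)\le u(U)$.

Take a minimal integer vector $x$ with $0\le x\le u$ and $x(U)\ge h(U)$ for all $U$. Every vertex $v$ with $x(v)>0$ lies in a set $U$ with $x(U)=h(U)$, and these sets are closed under union. Hence $x(V)\le\gamma$. Increase $x$ within $u$ until $x(V)=\gamma$, and let $y=u-x$. Then $p(\cP)\le x(\cup\cP)-x(V)+\kappa_0(\cP)$, which is \eqref{xy}.
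\end{proof}

Since $y(V)\ge x(V)$, there are families of arcs, loops being allowed, with in-degree vector $x$ and out-degree vector at most $y$. A loop enters no set. Choose such a family $D$ minimizing $\delta=\max_{\cP}(p(\cP)-e_D(\cP))$.

\begin{cl}\label{tails}
$D$ covers $p$.
\end{cl}

\begin{proof}
Suppose that $\delta>0$. The family $D$ covers $p-\delta$, and tightness refers to this function. Call an arc \emph{inside} $\cP$ if a member of $\cP$ contains both its ends, that is, if its head is in $\cup\cP$ and it does not enter $\cP$. Let $\cP_1,\cP_2$ be tight. An arc of $D$ inside $\cP_1\sqcap\cP_2$ is inside $\cP_1\sqcup\cP_2$ by (U1), and hence inside both $\cP_1$ and $\cP_2$ by \eqref{modular}. Therefore, if $\cP_0$ is a tight subpartition with the fewest arcs inside, then these arcs are inside every tight subpartition. Since $e_D(\cP_0)<p(\cP_0)\le x(\cup\cP_0)$, there is such an arc. Denote it by $ab$, with head $b$.

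The function $\sigma=e_{D-ab}-p+\delta$ is then non-negative and submodular. A zero $\cQ$ of $\sigma$ is either tight or entered by $ab$, so $b\in\cup\cQ$. Combining all the zeros by $\sqcup$, we get a zero $\cP$ such that every member of every zero lies in a member of $\cP$. In particular, some $X\in\cP$ contains $a$ and $b$, and so $e_D(\cP)=p(\cP)-\delta$.

For every $c\in\overline X$, an arc $cb$ would enter every zero of $\sigma$. If the out-degree of $c$ were less than $y(c)$, then replacing $ab$ by $cb$ would decrease $\delta$. So exactly $y(\overline X)$ arcs of $D$ have their tails in $\overline X$. If all of them had their heads in $X$, then we would have $e_D(\cP)=y(\overline X)+x((\cup\cP)\setminus X)\ge p(\cP)$ by \eqref{xy}. Hence $D$ has an arc $cd$ with $c,d\in\overline X$.

Replace $ab$ and $cd$ by $cb$ and $ad$. This preserves the degrees, so, by the choice of $D$, some $\cQ$ satisfies
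\[\sigma(\cQ)-e_{cd}(\cQ)+e_{cb}(\cQ)+e_{ad}(\cQ)\le0.\]
If $\sigma(\cQ)=0$, then every member of $\cQ$ lies in $X$ or in $\overline X$, so $e_{cb}(\cQ)=1$ and $e_{ad}(\cQ)\ge e_{cd}(\cQ)$, which is impossible. Thus $\sigma(\cQ)=1$, the arc $cd$ enters $\cQ$, and $cb$ and $ad$ do not. So some $X_1\in\cQ$ contains $a$ and $d$ but not $c$.

Uncross $\cP$ and $\cQ$ in any order. A member of $\cP\sqcup\cQ$ contains $X\cup\{d\}$, so $\sigma(\cP\sqcup\cQ)\ge1$. Hence the submodular inequality for $\sigma$ holds with equality, which gives
\[\sigma(\cP\sqcap\cQ)=0\qquad\text{and}\qquad e_{cd}(\cP)+1=e_{cd}(\cP\sqcap\cQ)+e_{cd}(\cP\sqcup\cQ).\]
The first equation implies $b\in\cup\cQ$, so some $X_2\in\cQ$ other than $X_1$ contains $b$ and $c$. Now $X\cup X_1\cup X_2$ lies in a member of $\cP\sqcup\cQ$. By the second equation, $cd$ enters $\cP\sqcap\cQ$, whatever the order of uncrossing, and does not enter $\cP$. It follows that $d\in\cup\cP$, and that some $X'\in\cP$ other than $X$ contains $c$ and $d$.

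Now begin the uncrossing with $X$ and $X_1$, and continue with $X\cup X_1$ and $X_2$. Then $\{c,d\}$ lies in the two sets $X\cup X_1\cup X_2$ and $X'$ of the list. By (U2), $cd$ does not enter the resulting $\cP\sqcap\cQ$, a contradiction.
\end{proof}

Forgetting the directions in $D$, we get $\gamma$ edges and loops that cover $p$ and have degrees at most $u$, a loop being counted twice. If there is a loop at $v$, then, since $u(v)\le\gamma$, some edge or loop $ab$ avoids $v$. Replacing $vv$ and $ab$ by $va$ and $vb$ preserves the degrees and the covering. So we may assume that there is no loop.

It remains to enlarge the edges. Let $F$ be a family of $\gamma$ hyperedges with balanced sizes of sum less than $\nu$ that covers $p$ and satisfies $\deg_F\le u$. It suffices to increase a smallest size by one while keeping the last two properties. Choose a vertex $v$ with $\deg_F(v)<u(v)\le\gamma$. If a smallest hyperedge avoids $v$, then add $v$ to it. Otherwise there are $Z,Z'\in F$ with $v\in Z\setminus Z'$ and $|Z'|=|Z|+1$, and so $|Z'\setminus Z|\ge2$. In both cases below, the degree of $v$ increases by one and the other degrees do not change.
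\medskip

\noindent{\bf Case 1.} $Z'\setminus Z=\{w_1,w_2\}$. Replace $Z$ and $Z'$ by $Z+w_1$ and $Z+w_2$. If $Z$ enters a subpartition, then both new hyperedges do. If $Z'$ enters a set and $Z$ does not, then this set separates $Z$ from $w_1$ or $w_2$, so one of the new hyperedges enters it. Thus $p$ is still covered.
\medskip

\noindent{\bf Case 2.} $Z'\setminus Z$ contains distinct vertices $w_1,w_2,w_3$. Try to replace $Z$ and $Z'$ by $Z+w_i$ and $Z'-w_i+v$. If this fails for each $i$, then there are tight subpartitions $\cP_i$ entered by $Z'$ but not by $Z'-w_i$. The set $Z'-w_i$ either lies in a member of $\cP_i$ or avoids $\cup\cP_i$, and we may assume that the same alternative holds for $i=1,2$. Then $Z'$ lies in a member of $\cP_1\sqcup\cP_2$ or avoids $\cup(\cP_1\sqcap\cP_2)$. Both contradict \eqref{modular}.
\end{proof}

\subsection{Covering by hyperedges of arbitrary sizes}

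For functions on partitions we can remove the restriction on the sizes and also impose lower bounds on the degrees. Given $\bn$ and $\ell,u:V\to\ZZ_+$, let
\[\lambda(Y)=\max\{\ell(Y),\nu-u(\overline Y)\}\qquad\text{for }Y\subseteq V.\]

\begin{thm}\label{sizes}
Let $p$ be an integer-valued supermodular function on the partitions of $V$, $\bn$ a size sequence, and $\ell,u:V\to\ZZ_+$ with $\ell\le u$. Some family $F$ of hyperedges with sizes $\bn$ and $\ell\le\deg_F\le u$ covers $p$ if and only if, for every $Y\subseteq V$,
\begin{align}
\lambda(Y)&\le\varphi(|Y|),\label{GR}\\
\lambda(Y)+p(\cP)&\le\varphi(|Y|+1)\qquad\text{for every partition $\cP$ not crossed by $Y$.}\label{GRp}
\end{align}
\end{thm}

The conditions are necessary. Indeed, $\lambda(Y)\le\deg_F(Y)=\sum_{Z\in F}|Z\cap Y|$, and for every hyperedge $Z$ and every partition $\cP$ not crossed by $Y$ we have
\begin{equation}\label{oneedge}
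|Z\cap Y|\le\min\{|Z|,|Y|\},\qquad|Z\cap Y|+e_Z(\cP)\le\min\{|Z|,|Y|+1\}.
\end{equation}
Taking $Y=V$ and $Y=\emptyset$ in \eqref{GR} and \eqref{GRp}, we obtain
\begin{equation}\label{standing}
n_j\le|V|\ \text{ for all }j,\qquad p(\{V\})\le0,\qquad p\le\gamma.
\end{equation}
Assuming \eqref{standing}, we will describe all the possible degree vectors. Let $\hat p(Y)$ be the maximum of $p$ over the partitions not crossed by $Y$, and let
\begin{equation}\label{defb}
b(Y)=\min\{\varphi(|Y|),\ \varphi(|Y|+1)-\hat p(Y)\}.
\end{equation}

\begin{Lemma}\label{bsub}
If \eqref{standing} holds, then $b$ is submodular, $b(\emptyset)=0$ and $b(V)=\nu$.
\end{Lemma}

\begin{proof}
The two values follow from \eqref{standing}. Let $Y_1,Y_2$ be sets, neither containing the other, and let $i_1,i_2,i_\cap,i_\cup$ be the sizes of $Y_1$, $Y_2$, $Y_1\cap Y_2$, $Y_1\cup Y_2$. If the first term of \eqref{defb} is the minimum for both sets, then we use the concavity of $\varphi$. If it is the first term for $Y_1$ and the second for $Y_2$, then concavity and $i_\cup\ge\max\{i_1,i_2+1\}$ give $\varphi(i_1)+\varphi(i_2+1)\ge\varphi(i_\cup)+\varphi(i_\cap+1)$, while $\hat p(Y_2)\le\hat p(Y_1\cap Y_2)$.

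Suppose that it is the second term for both sets. If they intersect, then (U1) and (U2) give $\hat p(Y_1)+\hat p(Y_2)\le\hat p(Y_1\cap Y_2)+\hat p(Y_1\cup Y_2)$, and we use concavity again. If they are disjoint, then $\varphi(i_1+1)+\varphi(i_2+1)\ge\varphi(i_\cup)+\varphi(2)$ and $\varphi(2)=2\gamma\ge\hat p(Y_1)+\hat p(Y_2)$.
\end{proof}

For an integer-valued submodular set function $b$ with $b(\emptyset)=0$, let $B(b)$ be the set of integer vectors $m$ with $m(V)=b(V)$ and $m(Y)\le b(Y)$ for all $Y$. We need two facts.
\begin{itemize}
\item[(B1)] For integer vectors $\ell\le u$, some $m\in B(b)$ satisfies $\ell\le m\le u$ if and only if $\max\{\ell(Y),b(V)-u(\overline Y)\}\le b(Y)$ for all $Y$, see \cite[Chapter 14]{book}.
\item[(B2)] Let $m$ be an integer vector with $m(Y)\le b(Y)+1$ for all $Y$ and with equality for $V$. Then there is a smallest set $Y$ with equality, it is non-empty, and $m-\chi_v\in B(b)$ for every $v\in Y$. Indeed, the maximizers of the supermodular function $m-b$ are closed under intersection.
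\end{itemize}
By Lemma \ref{bsub} and (B1), the sufficiency in Theorem \ref{sizes} follows from the next lemma.

\begin{Lemma}\label{degrees}
If \eqref{standing} holds, then $B(b)$ is the set of degree vectors of the families with sizes $\bn$ that cover $p$.
\end{Lemma}

\begin{proof}
By \eqref{oneedge}, these degree vectors belong to $B(b)$. Conversely, let $m\in B(b)$. Note that $m\ge0$, as $m(V-v)\le\nu=m(V)$. We use induction on $\nu-2\gamma$. If all the sizes are two, then $m\le\gamma$, $m(V)=2\gamma$, and $p(\cP)\le\min\{\gamma,m(\overline X)\}$ for $X\in\cP$. So Theorem \ref{balanced} applies with $u=m$.

Otherwise, we may assume that $n_1$ is the smallest of the sizes that are at least three. Suppose that no family with sizes $\bn$ and degree vector $m$ covers $p$. Decreasing $n_1$ by one decreases $b(V)$ by one and every value of $b$ by at most one. By (B2) and induction, $p$ is covered by hyperedges $Z_1,\dots,Z_\gamma$ of sizes $n_1-1,n_2,\dots,n_\gamma$ whose degree vector is $m-\chi_{v_0}$ for some vertex $v_0$. Let $H=\{Z_j:n_j\ge3\}$. Let $E$ consist of the other $Z_j$, which are edges, and let $\eta=|E|$.

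Put $p'=p-e_H$ and $m'=m-\deg_H=\deg_E+\chi_{v_0}$. The function $p'$ is supermodular and is covered by $E$, so \eqref{standing} holds for $p'$ and $\eta$ edges. Let $b'$ be the corresponding function \eqref{defb}. Since $\deg_E\in B(b')$, we can apply (B2) to $m'$ and $b'$. Let $Y$ be the smallest set with $m'(Y)=b'(Y)+1$. Then $v_0\in Y$. By the case of edges, for every $v\in Y$ there is a family $E_v$ of $\eta$ edges with degree vector $m'-\chi_v$ that covers $p'$.

\begin{cl}\label{contains}
Every hyperedge of $H$ contains $Y$.
\end{cl}

\begin{proof}
Let $v\in Y$ and consider the family $H\cup E_v$, which covers $p$. We have $v\in Z_1$, since otherwise adding $v$ to $Z_1$ would give the required family. Suppose that $v\notin Z$ for some $Z\in H$. As $|Z|\ge n_1$ and $|Z_1-v|=n_1-2$, there are distinct $w_1,w_2\in Z\setminus Z_1$. Replacing $Z$ and $Z_1$ by $Z-w_i+v$ and $Z_1+w_i$ gives sizes $\bn$ and degrees $m$, so it destroys the covering. Hence some tight partition $\cP_i$ is crossed by $Z$ but not by $Z-w_i+v$. The sets $Z-w_1+v$ and $Z-w_2+v$ intersect, so their union lies in a member of $\cP_1\sqcup\cP_2$. This contradicts \eqref{modular} for $Z$.
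\end{proof}

In particular $|Y|\le n_1-1$, and therefore
\[m(Y)=|H||Y|+m'(Y),\quad\varphi(|Y|)=|H||Y|+\eta\min\{2,|Y|\},\quad\varphi(|Y|+1)=|H|(|Y|+1)+2\eta.\]
From $m(Y)\le\varphi(|Y|)$ we get $b'(Y)<m'(Y)\le\eta\min\{2,|Y|\}$. So $b'(Y)=2\eta-p'(\cP)$ for some partition $\cP$ not crossed by $Y$. The same inequality shows that $p'(\cP)\ge1$ and, since $p'(\cP)\le\eta$, that $|Y|\ge2$. As $\deg_E(Y)=b'(Y)$, we have
\[\deg_E(\overline Y)=p'(\cP)\le e_E(\cP)\le\deg_E(\overline Y).\]
Thus $\cP$ is tight for $H\cup E$, and every edge of $E$ that meets $\overline Y$ has an end in $Y$ and crosses $\cP$. Fix such an edge $aw$, with $a\in Y$.

\begin{cl}\label{idle}
Some $Z\in H$ crosses none of the partitions that are tight for $H\cup E$ and not crossed by $Y$.
\end{cl}

\begin{proof}
Combine all these partitions by $\sqcap$. The result $\cP^*$ is tight and, by (U2), not crossed by $Y$. By \eqref{modular} and (U1), a hyperedge of $H\cup E$ that crosses one of these partitions also crosses $\cP^*$. If the claim fails, then $p(\cP^*)\ge|H|+\deg_E(\overline Y)$, and so
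\[m(Y)+p(\cP^*)\ge|H|(|Y|+1)+2\eta+1>\varphi(|Y|+1).\]
This contradicts $m\in B(b)$.
\end{proof}

This hyperedge $Z$ contains $Y$ and does not cross $\cP$, so $w\notin Z$. If $Z=Z_1$, then replace it by $Z^*=Z+w$. Otherwise choose $z\in Z\setminus Z_1$, and replace $Z$ and $Z_1$ by $Z^*=Z-z+w$ and $Z_1+z$. The family $H^*$ so obtained from $H$ has the prescribed sizes and degree vector $\deg_H+\chi_w$. Moreover, $Z^*\supseteq Y+w$, and no hyperedge other than $Z$ has lost a vertex.

Let $p^*=p-e_{H^*}$ and $m^*=m'-\chi_w$. Then $m^*\ge\deg_{E-aw}$ and $m^*(V)=2\eta$. Since $|Y|\ge2$, every value of $m'$ is a degree in some $E_v$, so $m^*\le\eta$. We show that
\begin{equation}\label{final}
p^*(\cQ)\le\min\{\eta,m^*(\overline X)\}\qquad\text{for every partition $\cQ$ and every }X\in\cQ.
\end{equation}
If $Y$ crosses $\cQ$, then so does $Z^*$. Choosing $v\in Y\setminus X$, we get $p^*(\cQ)\le p'(\cQ)\le e_{E_v}(\cQ)\le\min\{\eta,m'(\overline X)-1\}$, which implies \eqref{final}. If $Y$ does not cross $\cQ$, then Claim \ref{idle} and $a,w\in Z^*$ give
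\[p(\cQ)\le e_{H-Z}(\cQ)+e_E(\cQ)\le e_{H^*}(\cQ)+e_{E-aw}(\cQ).\]
So $p^*(\cQ)\le e_{E-aw}(\cQ)$, and \eqref{final} holds again.

By \eqref{final} and Theorem \ref{balanced}, $p^*$ is covered by $\eta$ edges with degree vector $m^*$. Together with $H^*$ they form a family with sizes $\bn$ and degree vector $m$ that covers $p$, a contradiction.
\end{proof}

For $p=0$ and $\ell=u$, Theorem \ref{sizes} is the Gale--Ryser theorem for hyperedges of size at least two.

\subsection{Covering by roots}

For a matroid $\M=(S,\rM)$ on a multiset of vertices and $g:V\to\ZZ_+$, let
\[r_g(X)=\min\{\rM(S_Y)+g(X\setminus Y):Y\subseteq X\}\qquad\text{for }X\subseteq V.\]
As the convolution of a submodular and a modular function, $r_g$ is submodular, see \cite{book}. Note that $r_g(\emptyset)=0$ and $r_g(v)=\min\{\rM(S_v),g(v)\}$. We call $T\subseteq S$ \emph{admissible} if $\alpha\le|T|\le\beta$ and, for every $v\in V$, the set $T_v$ is independent and $f(v)\le|T_v|\le g(v)$.

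\begin{thm}\label{roots}
Let $p$ be an integer-valued supermodular function on the subpartitions of $V$, $\M=(S,\rM)$ a matroid on a multiset of vertices, $f,g:V\to\ZZ_+$ and $\alpha,\beta\in\ZZ_+$. For $W\subseteq V$, let
\[q(W)=\max\Big\{p(\cP)-\sum_{X\in\cP}r_g(X\setminus W):\cP\text{ subpartition of }V\Big\}.\]
Some admissible $T\subseteq S$ satisfies $\sum_{X\in\cP}\rM(T_X)\ge p(\cP)$ for every subpartition $\cP$ if and only if
\begin{align}
f(v)&\le r_g(v)\qquad\text{for every }v\in V,\label{fg}\\
\alpha&\le\min\Big\{\beta,\sum_{v\in V}r_g(v)\Big\},\label{ab}\\
q(\emptyset)&\le0,\label{qzero}\\
\sum_{W\in\mathcal W}\max\{f(W),q(W)\}&\le\beta\qquad\text{for every partition $\mathcal W$ of $V$.}\label{qbeta}
\end{align}
\end{thm}

\begin{proof}
For the {\bf necessity}, put $t(v)=|T_v|$. Then $f(v)\le t(v)\le r_g(v)$, which gives \eqref{fg} and \eqref{ab}. For $Y\subseteq X\setminus W$ we have $\rM(T_X)\le\rM(S_Y)+g((X\setminus W)\setminus Y)+t(X\cap W)$. Hence $\rM(T_X)\le r_g(X\setminus W)+t(X\cap W)$, and so $q(W)\le t(W)$. This gives \eqref{qzero} and \eqref{qbeta}.
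\medskip

For the {\bf sufficiency}, we first decide how many roots each vertex gets.

\begin{cl}\label{counts}
There is an integer vector $t\ge f$ with $t(V)\le\beta$ such that
\begin{equation}\label{tcond}
\sum_{X\in\cP}r_g(X\cap Y)+t((\cup\cP)\setminus Y)\ge p(\cP)\qquad\text{for every subpartition $\cP$ and }Y\subseteq\cup\cP.
\end{equation}
\end{cl}

\begin{proof}
For $Y\subseteq U\subseteq V$, let
\[\pi(Y,U)=\max\Big\{p(\cP)-\sum_{X\in\cP}r_g(X\cap Y):\cup\cP=U\Big\}-f(U\setminus Y).\]
By Lemma \ref{labels} applied to $r_g$, the function $\pi$ is supermodular with respect to componentwise intersection and union. Moreover, $\pi(Y,U)\le q(U\setminus Y)-f(U\setminus Y)$. For $t=f+x$, the conditions $t\ge f$ and \eqref{tcond} read
\begin{equation}\label{LP}
x\ge0,\qquad x(U\setminus Y)\ge\pi(Y,U)\quad\text{for all }Y\subseteq U\subseteq V.
\end{equation}
This system is feasible, since $\pi(U,U)\le0$ by \eqref{qzero}. We show that it is totally dual integral, by the usual argument for lattice polyhedra \cite{HoS}.

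For a cost vector $c:V\to\ZZ_+$, the dual program maximizes $\sum z(Y,U)\pi(Y,U)$ subject to $z\ge0$ and $\sum z(Y,U)(\chi_U-\chi_Y)\le c$. Among the optimal solutions with some fixed value of $\sum z(Y,U)$, take one maximizing $\sum z(Y,U)(|Y|+|U|)^2$. Its support is a chain, since otherwise we could move some weight from two incomparable pairs to their intersection and union. Along a chain, the pairs with $v\in U\setminus Y$ are consecutive for every $v$. So the dual program restricted to this chain has a totally unimodular matrix, and hence an integer optimal solution.

By the theorem of Edmonds and Giles \cite{EG}, a totally dual integral system with integer right hand side defines an integer polyhedron. Thus the minimum of $x(V)$ subject to \eqref{LP} is attained by an integer vector $x$, and it equals the value of an integer dual solution $z$ for $c=\chi_V$. The pairs with $Y=U$ contribute at most zero to this value. The other pairs in the support of $z$ have weight one, and their sets $U\setminus Y$ form a subpartition $\mathcal W$. By \eqref{qbeta},
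\[t(V)=f(V)+x(V)\le f(\overline{\cup\mathcal W})+\sum_{W\in\mathcal W}q(W)\le\beta.\qedhere\]
\end{proof}

If $t(v)>r_g(v)$, then decrease $t(v)$ to $r_g(v)$. By \eqref{fg}, we still have $t\ge f$. Condition \eqref{tcond} is also preserved: for $v\in(\cup\cP)\setminus Y$ it follows from \eqref{tcond} for $Y+v$ and the submodularity of $r_g$. Next, by \eqref{ab}, we can increase $t$ if necessary so that $\alpha\le t(V)\le\beta$ and $f(v)\le t(v)\le r_g(v)$ for all $v$.

We now find the roots by deleting elements, as in Rado's proof of Hall's theorem. Let $T\subseteq S$ be minimal such that every $T_v$ is independent and has at least $t(v)$ elements, and
\begin{equation}\label{Tcond}
\sum_{X\in\cP}\rM(T_{X\cap Y})+t((\cup\cP)\setminus Y)\ge p(\cP)\qquad\text{for every subpartition $\cP$ and }Y\subseteq\cup\cP.
\end{equation}
Such a set exists, because by \eqref{tcond} a union of bases of the sets $S_v$ has these properties. Suppose that $|T_v|>t(v)$ for some $v$. For $R\subseteq T_v$, let
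\[\mu(R)=\min\Big\{\sum_{X\in\cP}\rM((T_Y\setminus R)_X)+t((\cup\cP)\setminus Y)-p(\cP)\Big\},\]
where the minimum is over all $\cP$ and $Y$ with $v\in Y\subseteq\cup\cP$. If $v\in Y_1\cap Y_2$, then $T_{Y_1}\setminus R_1$ and $T_{Y_2}\setminus R_2$ have intersection $T_{Y_1\cap Y_2}\setminus(R_1\cup R_2)$ and union $T_{Y_1\cup Y_2}\setminus(R_1\cap R_2)$. Hence $\mu$ is submodular by Lemma \ref{labels}. We have $\mu(\emptyset)\ge0$ by \eqref{Tcond}, and $\mu(\{s\})\le-1$ for every $s\in T_v$ by the minimality of $T$. Therefore $\mu(T_v)\le-|T_v|<-t(v)$. On the other hand, \eqref{Tcond} for $Y-v$ gives $\mu(T_v)\ge-t(v)$, a contradiction.

So $|T_v|=t(v)$ for all $v$, and $T$ is admissible. Taking $Y=\cup\cP$ in \eqref{Tcond} completes the proof.
\end{proof}

\section{Results on packings}\label{packings}

We first recall the two packing theorems that we use. We then treat mixed hypergraphs and undirected hypergraphs, and finally show that two further extensions are NP-complete. In the first three subsections, $\M=(S,\rM)$ is a matroid on a multiset $S$ of vertices, $f,g:V\to\ZZ_+$, and $\alpha,\beta,\gamma\in\ZZ_+$.

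\subsection{Earlier results on matroid-based packings}

When all the roots must be used, the following characterization is known.

\begin{thm}[Fortier, Kir\'aly, L\'eonard, Szigeti, Talon \cite{FKLST}]\label{complete}
A mixed hypergraph $(V,\cE\cup\cA)$ has a complete $\M$-based packing of mixed hyperarborescences if and only if $S_v$ is independent for every $v\in V$ and
\[e_{\cE\cup\cA}(\cP)\ge\sum_{X\in\cP}(\rM(S)-\rM(S_X))\qquad\text{for every subpartition $\cP$ of $V$.}\]
\end{thm}

To state the theorem that we extend, define for every partition $\cP$ of $V$
\begin{align*}
p_1(\cP)&=\sum_{X\in\cP}\max\{\rM(S)-\rM(S_Y)-g(X\setminus Y):Y\subseteq X\},\\
p_2(\cP)&=\sum_{X\in\cP}\max\{\rM(S)-\rM(S_Y)+f(Y):Y\subseteq X\}-\beta,
\end{align*}
and let $p_0=\max\{p_1,p_2\}$.

\begin{thm}[Hoppenot, Szigeti {\cite[Theorem 14]{HS}}]\label{source}
A hypergraph $(V,\cE)$ can be given an $\M$-based $(f,g)$-bounded $(\alpha,\beta)$-limited packing of rooted hypertrees by the addition of $\gamma$ edges if and only if \eqref{fg} and \eqref{ab} hold, $p_0(\{V\})\le0$, and $p_0(\cP)\le e_{\cE}(\cP)+\gamma$ for every partition $\cP$ of $V$.
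\end{thm}

\subsection{Degree-bounded augmentation for packing mixed hyperarborescences}

We can now prove our main result. Recall from \eqref{kappa} that $\kappa(\cP)$ is the smallest of the numbers $\gamma$, $u(\cup\cP)$ and $u(\overline X)$ for $X\in\cP$.

\begin{thm}\label{mixed}
Let $\mathcal F=(V,\cE\cup\cA)$ be a mixed hypergraph, $\bn$ a balanced size sequence of length $\gamma$, and $u:V\to\ZZ_+$. For $W\subseteq V$, let
\[q(W)=\max\Big\{\sum_{X\in\cP}\big(\rM(S)-r_g(X\setminus W)\big)-e_{\cE\cup\cA}(\cP)-\kappa(\cP):\cP\text{ subpartition of }V\Big\}.\]
There is a family $F$ of hyperedges with sizes $\bn$ and $\deg_F\le u$ such that $\mathcal F+F$ has an $\M$-based $(f,g)$-bounded $(\alpha,\beta)$-limited packing of mixed hyperarborescences if and only if \eqref{room}, \eqref{fg} and \eqref{ab} hold, $q(\emptyset)\le0$, and
\begin{equation}\label{maincond}
\sum_{W\in\mathcal W}\max\{f(W),q(W)\}\le\beta\qquad\text{for every partition $\mathcal W$ of $V$.}
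\end{equation}
\end{thm}

\begin{proof}
Let $p(\cP)=\rM(S)|\cP|-e_{\cE\cup\cA}(\cP)-\kappa(\cP)$. Condition \eqref{room} is clearly necessary, so we assume it. Then $u(V)\ge2\gamma$, and $p$ is supermodular by Lemmas \ref{esub} and \ref{ksub}. By Theorem \ref{roots}, the other conditions hold if and only if there is an admissible $T\subseteq S$ such that
\begin{equation}\label{pT}
p_T(\cP):=\sum_{X\in\cP}(\rM(S)-\rM(T_X))-e_{\cE\cup\cA}(\cP)\le\kappa(\cP)\qquad\text{for every subpartition }\cP.
\end{equation}

For the {\bf necessity}, let $T$ be the root set of a packing in $\mathcal F+F$. Then $T$ is admissible, $\rM(T)=\rM(S)$, and the packing is complete for the restriction of $\M$ to $T$. Theorem \ref{complete} gives $p_T\le e_F\le\kappa$.

For the {\bf sufficiency}, let $T$ be an admissible set satisfying \eqref{pT}. The function $p_T$ is supermodular. By Theorem \ref{balanced}, it is covered by a family $F$ with sizes $\bn$ and $\deg_F\le u$. In particular $p_T(\{V\})\le0$, so $\rM(T)=\rM(S)$. Theorem \ref{complete}, applied to $\mathcal F+F$ and the restriction of $\M$ to $T$, now gives an $\M$-based packing with root set $T$.
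\end{proof}

When $u(V)=\nu$, Theorem \ref{mixed} prescribes the degrees of the new hyperedges exactly. When $\cA=\emptyset$, all the sizes are two and $u(v)=\gamma$ for all $v$, its problem is that of Theorem \ref{source}. For $\gamma=0$ it contains the matroid-based $(\alpha,\beta)$-limited packing problem of \cite{HPS}, by taking $\cE=\emptyset$, $f=0$ and $g$ large. It also contains the $h$-regular packing problem of \cite{Sz}, by taking the uniform matroid of rank $h$ on $h$ copies of every vertex.

In the undirected case one set $W$ at a time is enough to control the number of roots; this is what $p_2$ expresses. Once arcs are present, the sum in \eqref{maincond} is needed, as are the biset families of \cite{HPS}. For example, take the digraph on $\{a,b,c\}$ with arcs $ac,ca,bc,cb$, and let $\gamma=0$, $f=0$ and $g=1$. Let $\M$ have rank two and one element at each vertex, those at $a$ and $b$ being parallel. Then $q(\emptyset)=0$ and $q(W)\le2$ for every $W$. However, $q\ge1$ on each singleton, so three roots are needed.

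\subsection{Augmentation by hyperedges of prescribed sizes for packing rooted hypertrees}

In \cite{HS}, the functions $p_1$ and $p_2$ are covered as two separate supermodular functions. Theorem \ref{sizes} concerns a single function, so we need the following observation.

\begin{Lemma}\label{maxsuper}
If $f\le g$, then $p_0$ is supermodular on the partitions of $V$.
\end{Lemma}

\begin{proof}
Let $\tau(Y)=\min\{g(\overline Y),\beta-f(Y)\}$. Both terms are modular, and $f\le g$ implies
\[g(\overline{Y_1})+\beta-f(Y_2)\ge g(\overline{Y_1\cup Y_2})+\beta-f(Y_1\cap Y_2).\]
So $\tau$ is submodular. Since
\[p_0(\cP)=\max\Big\{\sum_{X\in\cP}(\rM(S)-\rM(S_{X\cap Y}))-\tau(Y):Y\subseteq V\Big\},\]
the statement follows from Lemma \ref{labels}.
\end{proof}

\begin{thm}\label{undirected}
Let $\mathcal G=(V,\cE)$ be a hypergraph, $\bn$ an arbitrary size sequence, and $\ell,u:V\to\ZZ_+$ with $\ell\le u$. There is a family $F$ of hyperedges with sizes $\bn$ and $\ell\le\deg_F\le u$ such that $\mathcal G+F$ has an $\M$-based $(f,g)$-bounded $(\alpha,\beta)$-limited packing of rooted hypertrees if and only if \eqref{fg} and \eqref{ab} hold and
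\begin{equation}\label{undcond}
\max\{\ell(Y),\nu-u(\overline Y)\}\le\min\big\{\varphi(|Y|),\ \varphi(|Y|+1)+e_{\cE}(\cP)-p_0(\cP)\big\}
\end{equation}
for every partition $\cP$ of $V$ and every $Y\subseteq V$ that does not cross $\cP$.
\end{thm}

\begin{proof}
By Theorem \ref{source} with no edges added, $\mathcal G+F$ has the packing if and only if \eqref{fg} and \eqref{ab} hold and $F$ covers $p_0-e_{\cE}$. Under \eqref{fg}, this function is supermodular by Lemmas \ref{esub} and \ref{maxsuper}. Theorem \ref{sizes} completes the proof.
\end{proof}

Suppose that all the sizes are two, $\ell=0$ and $u(v)=\gamma$ for all $v$. Then \eqref{GR} holds, and $\varphi(|Y|+1)-\lambda(Y)$ equals $0$ for $Y=V$, equals $\gamma$ for $Y=\emptyset$, and is at least $\gamma$ otherwise. So Theorem \ref{undirected} gives exactly the conditions of Theorem \ref{source}. In general, Lemma \ref{degrees} shows that the degree vectors of the feasible augmentations, if there are any, are the integer points of a base polyhedron.

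As in \cite{HS}, one may also consider a matroid on a family of non-empty vertex sets, and pack rooted hyperforests or mixed hyperbranchings. Replace each set by mutually parallel elements, one at each of its vertices. In a matroid-based packing, arborescences with parallel roots are vertex-disjoint, so together they form a branching. Hence Theorems \ref{mixed} and \ref{undirected} apply to this setting too.

\subsection{Two NP-complete extensions}

We show that, unless $\mathrm{NP}=\mathrm{coNP}$, there is no good characterization for the common generalization of Theorems \ref{mixed} and \ref{undirected}, nor for the variant without parallel new edges. It suffices to consider the free matroid on $k$ copies of one vertex.

\begin{thm}\label{hard}
The following problems are NP-complete.
\begin{itemize}
\item[(a)] Given a mixed graph on $V$, a root vertex, an integer $k$, a size sequence $\bn$ and $m:V\to\ZZ_+$, can we add hyperedges with sizes $\bn$ and degree vector $m$ so as to obtain a packing of $k$ spanning mixed hyperarborescences with this root?
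\item[(b)] Given a multigraph $G$ on $V$, an integer $k$ and $m:V\to\ZZ_+$, is there a simple graph $F$ on $V$ with degree vector $m$ such that $G+F$ has $k$ edge-disjoint spanning trees?
\end{itemize}
\end{thm}

\begin{proof}
Both problems are in NP. We reduce from interval selection, see \cite{NH}. An instance is a set of integer intervals $w=[a_w,b_w]\subseteq[1,N-1]$, divided into $K$ non-empty groups. A \emph{selection} takes one interval from each group, and it is \emph{good} if its intervals are pairwise disjoint.

Deciding whether a good selection exists is NP-complete even under the following assumptions: all the ends are distinct, every $a_w$ is odd, every $b_w$ is even, and within a group the intervals are disjoint and no two ends are consecutive integers. Indeed, satisfiability is NP-complete when each variable occurs at most three times \cite{To}. We may assume that each variable occurs once negatively and once or twice positively, in different clauses. Represent the negative occurrence of the $j$-th variable by $[14j+1,14j+12]$ and its positive occurrences by $[14j+3,14j+6]$ and, if needed, $[14j+7,14j+10]$. Let the groups be the clauses.
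\medskip

(a) The vertices are $y_1,\dots,y_{N+1}$, the intervals $w$, a vertex $z_C$ for each group $C$, and a set $Q$ of $KN$ further vertices. Consider the tree with root $y_{N+1}$ in which the parent of $y_i$ is $y_{i+1}$, the parent of $w$ is $y_{a_w}$, and the parent of every other vertex is $y_1$. For $1\le i\le N$, let $X_i$ consist of $y_i$ and its descendants, and let
\[Y_i=\{y_1,\dots,y_i\}\cup\{w:b_w<i\}\subseteq X_i.\]
Put $k=2KN$, $h(y_i)=K(N-i+1)-1$, and $h(v)=1$ for every leaf $v$. For every vertex $v$ other than the root, the mixed graph has $k$ arcs from $v$ to its parent and $k-h(v)\ge k/2$ arcs in the opposite direction. It also has an edge $wz_C$ whenever $w\in C$. We ask for $K$ new hyperedges of size two and, for each $1\le i\le N$, for $K$ further ones of size $|Y_i|+1$. The degree vector is
\[m=\chi_Q+K\chi_{\{y_1,y_{N+1}\}}+K\sum_{i=1}^N\chi_{Y_i}.\]

By Theorem \ref{complete}, the packing exists if and only if the old edges and the new hyperedges can be given heads so that every non-empty set avoiding the root is entered at least $k$ times. The arcs alone achieve this for a set that contains some vertex but not all its children. Any other set is a disjoint union of full subtrees, and the arcs suffice if there are at least two of them. So the requirement on the edges and hyperedges is that every leaf is a head, and that at least $h(y_i)$ of them enter $X_i$ for each $i$.

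For a selection, let $A_i$ and $B_i$ be the numbers of selected intervals with $a_w>i$ and with $b_w<i$, respectively. The selection is good if and only if $A_i+B_i\ge K-1$ for all $i$.

Suppose first that the requirement is met. There are as many leaves as old edges and new hyperedges together, so every leaf is the head of exactly one of them. As $m(z_C)=0$, each $z_C$ is the head of one edge $wz_C$, and we select this $w$. The heads of the new hyperedges are then the vertices of $Q$ and the selected intervals. Exactly $A_i$ old edges enter $X_i$. Let $d_i$ be the number of new hyperedges that enter $X_i$. For a new hyperedge $Z$, count $|Z\cap Y_i|$, plus one if its head is not in $Y_i$, plus one if it enters $X_i$. This count is at most $\min\{|Z|,|Y_i|+2\}$. Summing, we get
\[m(Y_i)+(KN+K-B_i)+d_i\le\varphi(|Y_i|+2)=m(Y_i)+K+Ki+2K(N-i).\]
Thus $d_i\le K(N-i)+B_i$. Since $d_i+A_i\ge h(y_i)$, the selection is good.

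Conversely, take a good selection. Direct $wz_C$ towards $z_C$ if $w$ is selected, and towards $w$ otherwise. For every selected $w$, add an edge $y_1w$ with head $w$. For each $i$, take $K$ copies of $Y_i$, and add to each copy its own vertex of $Q$ as head. For $i\ge2$, replace $y_i$ by $y_{i+1}$ in $B_{i-1}$ of these copies. Moreover, for each of the $B_i-B_{i-1}$ selected intervals $w\in Y_i\setminus Y_{i-1}$, replace $w$ by $y_{i+1}$ in one further copy. Since $B_1=0$ and $B_N=K$, the degree vector is $m$. Every leaf is a head. The set $X_i$ is entered by all the hyperedges coming from $Y_j$ with $j>i$, by $B_i$ hyperedges coming from $Y_i$, and by $A_i$ old edges. Their number is $K(N-i)+B_i+A_i\ge h(y_i)$, as required.
\medskip

(b) Let $V=\{1,\dots,N\}$. We use a degree sequence close to that of a half-graph; the realizations of such sequences are described by flows in \cite{EGMMS}. Let the simple graph $F_0$ consist of all pairs of odd vertices, the pairs $\{i,i+1\}$ with $i$ even, and the pairs $\{i,j\}$ with $i$ odd, $j$ even and $j\ge i+3$. Let $m=\deg_{F_0}$ and $\gamma=|F_0|$. For a group $C$, let $X_C$ be the set of ends of its intervals. We write $i_F(X)$ for the number of edges of $F$ inside $X$.

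\begin{cl}\label{simple}
A good selection exists if and only if some simple graph $F$ with degree vector $m$ satisfies $i_F(X_C)<i_{F_0}(X_C)$ for every group $C$.
\end{cl}

\begin{proof}
For each interval $[a,b]$ of a good selection, the cycle $a,a+1,\dots,b,a$ alternates between non-edges and edges of $F_0$. Exchange edges and non-edges along these disjoint cycles. The degrees are preserved, and each $X_C$ loses one edge and gains none.

Conversely, let $F$ be as in the claim. The sum of the degrees of the odd vertices minus that of the even vertices is the same as in $F_0$, where it is as large as possible. So in $F$, too, the odd vertices form a clique and the even vertices a stable set. Direct the edges of $F_0\setminus F$ towards their even ends and those of $F\setminus F_0$ towards their odd ends. In this digraph every in-degree equals the corresponding out-degree. An arc is directed towards its smaller end if and only if its ends are consecutive. So, for every $t$, at most one arc enters $\{1,\dots,t\}$, and hence at most one arc leaves it.

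Each $X_C$ contains an edge $ij\in F_0\setminus F$ with $i<j$. Its ends are not consecutive, so $i$ is odd and $j$ is even. Hence $[i,j]$ contains an interval of $C$, which we select. These edges have distinct ends, and no two of them leave the same set $\{1,\dots,t\}$. So the selection is good.
\end{proof}

Let $\cP$ be the partition of $V$ formed by the sets $X_C$ and singletons. For $z\in V$, let $T_z$ be a spanning tree that induces a star on each member of $\cP$, in which $z$ is the centre of its star and is joined to all the other centres. Let $G_0$ consist of $\gamma$ copies of every $T_z$, and let $k=\gamma N$. If $X=V$ or $X\in\cP$, then $i_{G_0}(X)=k(|X|-1)$. Every other set $X$ with $|X|\ge2$ is disconnected in some $T_z$: choose $z\notin X$, within the member of $\cP$ containing $X$ if there is one. Hence $i_{G_0}(X)\le k(|X|-1)-\gamma$ for these sets.

Obtain $G$ from $G_0$ by deleting $i_{F_0}(X_C)-1$ edges inside each $X_C$, and then deleting edges between different members of $\cP$ until $\gamma$ edges have been deleted in total. If $\deg_F=m$, then $G+F$ has $k(N-1)$ edges. By Nash-Williams' theorem \cite{NW2}, it decomposes into $k$ spanning trees if and only if $i_{G+F}(X)\le k(|X|-1)$ for every non-empty $X$. By construction, this holds if and only if $i_F(X_C)<i_{F_0}(X_C)$ for every group $C$. Claim \ref{simple} completes the proof.
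\end{proof}

One intermediate case remains open here: mixed hypergraphs with balanced sizes, where the degrees have lower as well as upper bounds but are not prescribed exactly.

\begin{thebibliography}{99}

\bibitem{BF} K. B\'erczi, A. Frank, Supermodularity in unweighted graph optimization I: Branchings and matchings, Math. Oper. Res. 43 (2018).

\bibitem{DNS} O. Durand de Gevigney, V.-H. Nguyen, Z. Szigeti, Matroid-based packing of arborescences, SIAM J. Discrete Math. 27 (2013).

\bibitem{Ed} J. Edmonds, Edge-disjoint branchings, in: Combinatorial Algorithms, 1973.

\bibitem{EG} J. Edmonds, R. Giles, A min-max relation for submodular functions on graphs, Ann. Discrete Math. 1 (1977).

\bibitem{EGMMS} P. L. Erd\H{o}s, E. Gy\H{o}ri, T. R. Mezei, I. Mikl\'os, D. Solt\'esz, Half-graphs, other non-stable degree sequences, and the switch Markov chain, Electron. J. Combin. 28 (2021).

\bibitem{FKLST} Q. Fortier, Cs. Kir\'aly, M. L\'eonard, Z. Szigeti, A. Talon, Old and new results on packing arborescences in directed hypergraphs, Discrete Appl. Math. 242 (2018).

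\bibitem{book} A. Frank, Connections in Combinatorial Optimization, Oxford University Press, 2011.

\bibitem{FK} A. Frank, T. Kir\'aly, Combined connectivity augmentation and orientation problems, Discrete Appl. Math. 131 (2003).

\bibitem{Ga} D. Gale, A theorem on flows in networks, Pacific J. Math. 7 (1957).

\bibitem{Gao} H. Gao, Covering a supermodular-like function in a mixed hypergraph, arXiv:2402.05458.

\bibitem{HoS} A. J. Hoffman, D. E. Schwartz, On lattice polyhedra, in: Combinatorics (Keszthely, 1976), North-Holland, 1978.

\bibitem{HS} P. Hoppenot, Z. Szigeti, Augmenting a hypergraph to have a matroid-based $(f,g)$-bounded $(\alpha,\beta)$-limited packing of rooted hypertrees, arXiv:2412.03363.

\bibitem{HS1} P. Hoppenot, Z. Szigeti, On arborescence packing augmentation in hypergraphs, arXiv:2412.03357.

\bibitem{HPS} F. H\"orsch, B. Peyrille, Z. Szigeti, Matroid-reachability-based decomposition into arborescences, arXiv:2405.03270.

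\bibitem{KT} N. Katoh, S. Tanigawa, Rooted-tree decompositions with matroid constraints and the infinitesimal rigidity of frameworks with boundaries, SIAM J. Discrete Math. 27 (2013).

\bibitem{KM} T. Kir\'aly, M. Makai, A note on hypergraph connectivity augmentation, EGRES Technical Report, 2002.

\bibitem{NH} K. Nakajima, S. L. Hakimi, Complexity results for scheduling tasks with discrete starting times, J. Algorithms 3 (1982).

\bibitem{NW} C. St. J. A. Nash-Williams, Edge-disjoint spanning trees of finite graphs, J. London Math. Soc. 36 (1961).

\bibitem{NW2} C. St. J. A. Nash-Williams, Decomposition of finite graphs into forests, J. London Math. Soc. 39 (1964).

\bibitem{Ry} H. J. Ryser, Combinatorial properties of matrices of zeros and ones, Canad. J. Math. 9 (1957).

\bibitem{Sz} Z. Szigeti, Packing mixed hyperarborescences, arXiv:2309.14513.

\bibitem{To} C. A. Tovey, A simplified NP-complete satisfiability problem, Discrete Appl. Math. 8 (1984).

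\bibitem{Tu} W. T. Tutte, On the problem of decomposing a graph into $n$ connected factors, J. London Math. Soc. 36 (1961).

\end{thebibliography}

\end{document}
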